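# Thermalization without Condensation in the Wave Kinetics of the KP-I System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the three-wave kinetic equation attached to the integrable Kadomtsev–Petviashvili-I (KP-I) equation, whose relaxation to generalized Rayleigh–Jeans spectra has so far been seen only in simulations. For every bounded, compactly supported initial spectrum, we prove that exactly one such spectrum carries the same invariants. Every global solution converges to it strongly in time average, so no energy remains in a condensate. For a class of data containing those previously simulated, convergence holds without averaging. Both results hold, with no existence hypothesis, for a conservative grid scheme, uniformly as the mesh is refined. The proofs rest on an exact balance law for the wave action.

## I. Introduction

An H-theorem says that entropy grows, but not where the growth ends. For classical waves the difference matters. The Rayleigh–Jeans (RJ) spectra may be unable to hold the conserved quantities of the initial state, and the surplus then collects in a condensate. This happens for the nonlinear Schrödinger system [5,6], and it can be read off the entropy maximizers of wave kinetic equations (WKEs) on tori [7].

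The KP-I equation poses the question in an unusual form. Zakharov and Schulman showed that its three-wave resonances admit invariants depending on an arbitrary function [3], and Zakharov described the matching family of RJ spectra [2]. Recently Kiran, Krstulovic, Newell and Nazarenko proved that the WKE preserves compact supports, and observed thermalization in three numerical runs [1]. They left open whether every initial spectrum thermalizes, or whether some condense into a Dirac mass.

The rigorous results on other WKEs that we know of do not apply here. Convergence to RJ spectra has been proved for small perturbations of equilibrium in four-wave equations [8,9]. For isotropic three-wave equations, large solutions instead lose their energy to infinite wavenumbers [10,11].

In this work we prove thermalization for KP-I with data of any size. We show that the invariants select a unique RJ spectrum, and that it absorbs all the energy and momentum. The general strategy, passing to the limit where the entropy production is small, is classical for the Boltzmann equation [12]. Here it is not enough, because the entropy production hardly detects very long waves. The missing control comes from a new identity for the wave action.

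We stress that we do not prove that bounded solutions stay bounded forever. Our theorems apply to them whenever they do. They apply unconditionally to a grid scheme that converges to the exact solution throughout its lifespan. All statements concern the WKE, not the KP-I equation itself.

## II. Wave turbulence theory

For $k_x>0$ let $\omega=k_x^3+3k_y^2/k_x$. The WKE of [1,2], tested against a function $\phi$, is

$$\frac{d}{dt}\int\phi\, n\,d\mathbf k=2\pi\int k_{1x}k_{2x}k_{3x}\,\delta(\omega_3-\omega_1-\omega_2)\,(n_1n_2-n_1n_3-n_2n_3)(\phi_3-\phi_1-\phi_2)\,d\mathbf k_1d\mathbf k_2,\tag{1}$$

where $\mathbf k_3=\mathbf k_1+\mathbf k_2$. Following [3], label a mode by a pair $a>b$, called $(\xi,\eta)$ in [1], with

$$k_x=a-b,\qquad k_y=a^2-b^2,\qquad d\mathbf k=2k_x\,da\,db .$$

Put $p=k_x$ and $v=k_y/k_x$. Then $d\mathbf k=p\,dp\,dv$ and

$$\omega_3-\omega_1-\omega_2=\frac{3p_1p_2}{p_3}\big[p_3^2-(v_1-v_2)^2\big].$$

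The delta function thus gives a factor $1/(6p_1p_2)$ on each of two branches. Up to exchanging 1 and 2, the resonant triads are

$$1=(x,y),\qquad 2=(y,z),\qquad 3=(x,z),\qquad x>y>z,$$

and their total measure is $\frac23\,dx\,dy\,dz$. With $f=pn$, and time rescaled by $2\pi/3$, Eq. (1) becomes

$$\frac{d}{dt}\int_{a>b}\phi f=\int_{x>y>z}Q\,(\phi_3-\phi_1-\phi_2),\qquad Q=p_3f_1f_2-p_2f_1f_3-p_1f_2f_3.\tag{2}$$

Extending $f$ by $f_{ba}=f_{ab}$, this is equivalent to

$$\partial_tf_{ab}=\int\big[(a-b)f_{ac}f_{cb}+(b-c)f_{ab}f_{ac}+(c-a)f_{ab}f_{bc}\big]dc,\qquad a>b.\tag{3}$$

The reduced equation printed in [1] differs from (3). It contains the square of the weight $p_1p_2p_3$, and two of its signs would prevent RJ spectra from being stationary. We use the form that follows from (1).

Throughout, the initial datum $f_{\rm in}\ge0$ is bounded and has bounded support in the $(a,b)$ plane. The right side of (3) is a bounded quadratic map on $L^\infty$, with a nonnegative gain term and a loss term proportional to $f_{ab}$. Hence there is a unique nonnegative solution on a maximal interval $[0,t_*)$.

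Write $\Delta G=G(a)-G(b)$. By (2), $\int f\,\Delta G$ is conserved for every bounded $G$. Equivalently, the two functions

$$q(a)=\int\operatorname{sgn}(a-b)f_{ab}\,db,\qquad \Phi_f(\lambda)=\int_{a>\lambda>b}f=\int_\lambda^\infty q\tag{4}$$

do not depend on time. We write $\Phi=\Phi_{f_{\rm in}}$. An *RJ spectrum* is $n=1/\Delta F$, where $F$ is nondecreasing and $\Delta F>0$ almost everywhere (a.e.) on the set of modes considered. A spectrum $g$ has *the same invariants* as $f_{\rm in}$ if $\Phi_g(\lambda)=\Phi(\lambda)$ for every $\lambda$.

## III. Supports and the balance of wave action

We first extend the support theorem of [1] to arbitrary data.

**Theorem 1.** *There are at most countably many disjoint sets $V_i\subset\mathbb R$ such that, for $0<t<t_*$, the solution is positive a.e. on $\bigcup_iV_i\times V_i$ and vanishes a.e. elsewhere. Its restrictions to the sets $V_i\times V_i$ evolve independently.*

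The proof is in Appendix A. The rectangle and two triangles of [1] correspond to a single $V_i$ made of two intervals.

From now on we consider one component $V$, with essential infimum $\alpha$ and essential supremum $\beta$. We put $\Omega=\{(a,b)\in V^2:a>b\}$ and $\ell=\beta-\alpha+1$. Moving the time origin to any $t_0\in(0,t_*)$, we may assume that

$$f_{\rm in}>0\quad\text{a.e. on }\Omega.$$

In particular, $\Phi>0$ on $(\alpha,\beta)$.

**The grid scheme.** For $0<h\le1$ let $X(a)=h\lfloor a/h\rfloor$, and call the sets $V\cap[jh,(j+1)h)$ *cells*. Let $f^h$ solve (3) with $a,b,c$ replaced by $X(a),X(b),X(c)$ in the three linear coefficients. Initially, $f^h$ is the average of $f_{\rm in}$ on each product of two different cells, and zero when $a$ and $b$ share a cell. This structure persists, so the scheme is a finite system of ordinary differential equations.

Equation (2) remains true with

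$$p=X(a)-X(b).$$

We keep $k_x$ for the exact difference $a-b$. The invariant $q^h$ of $f^h$ is the cell average of $q$. The conserved momentum $\int pf^h$ bounds all the unknowns, so $f^h$ exists for all time. As $h\to0$, it converges to $f$ on $[0,t_*)$ (Lemma 6).

We include the exact solution as the case $h=0$, $X(a)=a$. Constants $C,\kappa>0$ never depend on $h$ or on time.

**The balance law.** Define

$$M_\pm(a,r)=\int_{\pm(X(b)-X(a))>r}f^h_{ab}\,db,\qquad m_\pm(a)=M_\pm(a,0),\qquad e_\pm(a)=\int_0^\infty M_\pm(a,r)\,dr,$$

and

$$N=\int_\Omega f^h,\qquad \mathcal M=\int_V\int_0^\infty\big(M_+^2+M_-^2\big)\,dr\,da .$$

For $h=0$, $2N$ is the total wave action. It is not conserved.

**Proposition 2.** *For the exact solution and for the scheme,*

$$\frac{dN}{dt}+\mathcal M=\int_Vq^h\,(e_--e_+)\,da.\tag{5}$$

*Consequently,*

$$N(t)+\int_0^t\mathcal M\,ds\le C(1+t).\tag{6}$$

*Proof.* Taking $\phi=1$ in (2) gives $\dot N=-\int Q$. Integrate each term of $Q$ with the point shared by its two modes held fixed. The term $p_3f_1f_2$, with $y$ fixed, gives $m_+e_-+m_-e_+$.

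For $p_2f_1f_3$, with $x$ fixed, use $|r-r'|=r+r'-2\min(r,r')$ for the lengths $r,r'$ of the two modes. The result is $m_-e_--\int M_-^2\,dr$. Likewise $p_1f_2f_3$ gives $m_+e_+-\int M_+^2\,dr$. Therefore

$$\dot N=\int_V(m_--m_+)(e_--e_+)\,da-\mathcal M .$$

Since $m_--m_+=q^h$, this is (5). Its right side is at most $2\|q\|_\infty\int pf^h$, which is conserved. ∎

The symmetrization is related to the test-function arguments used for isotropic equations [10]. What is special to KP-I is that the only term of indefinite sign contains the pointwise invariant $q$.

## IV. Thermalization

We measure the distance to a spectrum $f_\infty=k_xn_\infty$ by

$$\mathcal E^h(t)=\int_\Omega\big|p\,f^h(t)-k_xf_\infty\big|\,da\,db .$$

For $h=0$ this is $\frac12\int k_x|n-n_\infty|\,d\mathbf k$, the $L^1$ distance between the power spectra of the wave field. It also controls the energy spectrum, because $\omega/k_x$ is bounded on $\Omega$.

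**Theorem 3.** *There is exactly one RJ spectrum $n_\infty$ on $\Omega$ with the same invariants as $f_{\rm in}$, and it maximizes the entropy under these constraints. Moreover,*

$$\lim_{t\to\infty,\ h\to0}\ \frac1t\int_0^t\mathcal E^h(s)\,ds=0,$$

*with no relation imposed between $t$ and $h$. If $t_*=\infty$, the value $h=0$ is allowed: the exact solution converges to $n_\infty$ in time average.*

Let $S=\int_\Omega p\log(f^h/p)$ denote the entropy. A condition at the two ends of $V$ allows us to remove the average.

**Theorem 4.** *Suppose that $\log f_{\rm in}\in L^1(\Omega)$ and that, a.e. in one-sided neighbourhoods of $\beta$ and $\alpha$ respectively,*

$$q(a)\ge\kappa(\beta-a)^{1/2},\qquad q(a)\le-\kappa(a-\alpha)^{1/2}.\tag{7}$$

*Then $\mathcal E^h(t)\to0$ and $S(f^h(t))\to S(f_\infty)$ as $t\to\infty$ and $h\to0$. Again $h=0$ is allowed if $t_*=\infty$.*

The proofs are in Appendices B–D. The hypotheses of Theorem 4 hold from any positive time onward if the original datum is bounded below on a finite union of discs and axis-parallel rectangles, and vanishes elsewhere (Lemma 5). This includes the data of Runs A, B and C in [1]. For a global solution with several components, the conclusions can be summed by dominated convergence, since the components' momenta are summable.

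**Continuation past a possible blow-up.** The measures $pf^h(t)\,dt$ have weak limit points $\mu_t\,dt$ on the whole time axis, and $\mu_t=k_xf(t)$ for $t<t_*$. Total variation is lower semicontinuous. The convergence statements for $\mathcal E^h$ therefore hold for every such continuation, outside a null set of times, whether or not $t_*$ is finite.

**Absence of condensation.** Since $\int e_-^2\,da\le\ell\mathcal M$, the bound (6) shows that the $a$-marginal of $\mu_t$ is square integrable for a.e. $t$. At those times the power spectrum contains no Dirac mass. Theorem 3 shows that none builds up as the long-time state either.

## V. Summary and Discussions

We have established the following for the KP-I kinetic equation.

- Every bounded, compactly supported spectrum splits into independent components, each of which is filled immediately.
- On each component the invariants determine exactly one RJ spectrum, which carries all the energy and momentum.
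- Global solutions, and all limits of the grid scheme, converge strongly to this spectrum in time average. The condensed final state contemplated in [1] does not occur for energy or momentum.
- For the initial data simulated in [1], the convergence needs no averaging.

Several questions remain. We do not know whether $t_*$ can be finite, or whether the limits $\mu_t$ would then solve (3) after $t_*$. We have not removed the time average for data violating the hypotheses of Theorem 4, and we obtain no rate. Finally, our distance carries the weight $k_x$. It does not exclude an accumulation at $\mathbf k=0$ of wave action with vanishing energy and momentum.

## Appendix A: Supports and the grid scheme

On compact subintervals of $[0,t_*)$, Eq. (3) reads $\partial_tf_{ab}=|a-b|\int f_{ac}f_{cb}\,dc-\nu_{ab}f_{ab}$ with $\nu$ bounded. Hence, with $\kappa$ depending here on the subinterval,

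$$f_{ab}(t)\ge\kappa f_{ab}(0)+\kappa|a-b|\int_0^t\!\!\int f_{ac}(s)f_{cb}(s)\,dc\,ds.\tag{A1}$$

*Proof of Theorem 1.* We use the decomposition of symmetric kernels in [13, Lemma 5.17]. It gives at most countably many disjoint sets $V_i$ of positive measure, such that $f_{\rm in}=0$ a.e. outside $\bigcup V_i^2$ and $f_{\rm in}$ is irreducible on each $V_i$. Irreducible means that if $A\subset V_i$ and $f_{\rm in}=0$ a.e. on $A\times(V_i\setminus A)$, then $A$ or $V_i\setminus A$ is null. Equation (3) preserves this block structure and does not couple the blocks.

For a.e. $a\in V_i$, irreducibility shows that $A_1=\{b:f_{\rm in}(a,b)>0\}$ has positive measure. Let $A_{j+1}=\{b:\int_{A_j}f_{\rm in}(c,b)\,dc>0\}$. By (A1) and induction, $f_{ab}(t)>0$ for a.e. $b\in A_j$ and all $t>0$. The union $A$ of the $A_j$ satisfies $f_{\rm in}=0$ a.e. on $A\times(V_i\setminus A)$, so it has full measure in $V_i$. ∎

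**Lemma 5.** *Let the original datum lie between two positive constants on a finite union of closed discs and axis-parallel rectangles in $\{a>b\}$, and vanish elsewhere. Then every component satisfies (7), and $\log f(t)\in L^1(\Omega)$ for $0<t<t_*$.*

*Proof.* For an open interval $I$, let $d_I$ be the distance to its complement. Call a pair of intervals $(I,J)$ *filled* if, for some $j$,

$$f_{ab}(t)\ge\kappa\big(|a-b|\,d_I(a)\,d_J(b)\big)^j\quad\text{on }I\times J,$$

locally uniformly in $t\in(0,t_*)$. Suppose $(I,J)$ and $(J',I')$ are filled and $J\cap J'\ne\emptyset$. Restricting $c$ in (A1) to a compact subinterval of $J\cap J'$ shows that $(I,I')$ is filled.

Consider one disc or rectangle, with centre $(a_0,b_0)$ and open projections $I,J$. Its section at $a$ contains $\{|b-b_0|\le\kappa d_I(a)\}$, so (A1) shows that $(I,I)$ is filled. Its section at $b$ contains $\{|c-a_0|\le\kappa d_J(b)\}$, so a second use of (A1) shows that $(I,J)$ is filled.

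A component is a union of projections of pieces linked by overlaps. All pairs of these projections are therefore filled, which gives $\log f(t)\in L^1$.

Finally, $\beta$ is the right end of the $a$-projection of some piece, and every $b$-projection in the component ends before $\beta$. Near $\beta$, therefore, $q(a)$ is at least a constant times the length of that piece's section, which is at least $\kappa(\beta-a)^{1/2}$. The end $\alpha$ is symmetric. ∎

**Lemma 6.** *For $t_1<t_*$, we have $\sup_{t\le t_1}\|f^h(t)-f(t)\|_{L^1}\to0$ as $h\to0$.*

*Proof.* Let $m=m_++m_-$ and $e=e_++e_-$. Integrate the equation for $f^h_{ab}$ over $b$. The middle term of (3) is nonpositive after symmetrization in $b,c$. After exchanging $b$ and $c$ in the first term, it cancels the third unless $a$ lies between $b$ and $c$. This gives the first of the inequalities

$$\partial_tm(a)\le2\int f^h_{ab}\,e(b)\,db,\qquad \partial_tf^h\le3\ell\,\|m\|_\infty\|f^h\|_\infty .$$

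The second is immediate from (3).

Let $K$ bound the function $e$ of the exact solution on $[0,t_1]$. As long as $\|f^h\|_\infty\le A$, Gronwall's lemma gives $\|f^h-f\|_{L^1}\to0$. Then $\|(e-K)_+\|_{L^1}\to0$ for the scheme, so $\partial_tm\le2Km+1$ for small $h$. This bounds $m$, and then $f^h$, by a constant independent of $A$. Choosing $A$ larger than that constant closes the argument. ∎

## Appendix B: Estimates from the wave action and the entropy

We now drop the superscript on $f^h$. Put

$$W(\lambda,\delta)=\int_{a>\lambda+\delta,\ b<\lambda-\delta}f .$$

**Lemma 7.** *For $B\subset V$, $0<\delta<1$ and every $\lambda$,*

$$\int_{a\in B\text{ or }b\in B}pf\le C\sqrt{|B|\mathcal M},\qquad\int_{p\le\delta}pf\le C\sqrt{\delta\mathcal M},\tag{B1}$$

$$0\le\Phi_f(\lambda)-W(\lambda,\delta)\le C\sqrt\delta+C\sqrt{\mathcal M/\log(1/\delta)}.\tag{B2}$$

*Proof.* The integrals in (B1) are bounded by $\int_B\int_0^\ell(M_++M_-)$ and $\int_V\int_0^\delta M_-$. Apply the Cauchy–Schwarz inequality.

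The proof of (B2) adapts the Courant–Lebesgue lemma [14]. For $\lambda'<a$, let $U(a,\lambda')=\int_{b<\lambda'}f_{ab}\,db$. We have $U\le M_-(a,(a-\lambda'-h)_+)$, and $M_-(a,\cdot)$ is constant on $[0,h)$. Hence $\iint U^2\,da\,d\lambda'\le2\mathcal M$.

For $r\ge\delta$,

$$W(\lambda,\delta)\ge W(\lambda,r)=\Phi_f(\lambda-r)-Y(r),\qquad Y(r)=\int_{\lambda-r}^{\lambda+r}U(a,\lambda-r)\,da .$$

Cauchy–Schwarz gives $\int_0^\infty Y(r)^2\,dr/r\le4\mathcal M$. So some $r\in[\delta,\sqrt\delta]$ has $Y(r)^2\le8\mathcal M/\log(1/\delta)$. It remains to note that $\Phi_f$ is Lipschitz with constant $\|q\|_\infty$. ∎

Now put $T=p/f$, omitting the modes with $p=0$. For a triad, let

$$\Gamma=T_3-T_1-T_2,\qquad \sigma=f_1f_2f_3\Gamma^2,\qquad\text{so that}\quad Q=f_1f_2f_3\Gamma .$$

Let $D=\int\sigma$, and let $D_\Lambda$ be the same integral over the triads with all $T_i\le\Lambda$.

General data have infinite entropy, so we truncate it. For $\Lambda\ge1$ define

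$$S_\Lambda=-\int p\,\mathcal L_\Lambda(T),\qquad \mathcal L_\Lambda(T)=\begin{cases}\log T,&T\le\Lambda,\\ \log\Lambda+1-\Lambda/T,&T>\Lambda.\end{cases}$$

The density of $S_\Lambda$ is concave in $f$, with derivative $\min(T,\Lambda)$.

**Lemma 8.** *The following hold uniformly in $h$.*

(i) *With $\Lambda=t\to\infty$, we have $\int_0^tD_\Lambda\,ds\le C\log t$ and $\sup_{s\le t}\int_{\{T(s)>\Lambda\}}p\to0$.*

(ii) *If $\log f_{\rm in}\in L^1$, then $\dot S=D$ and $\int_0^tD\,ds\le C$. Moreover, $S_\Lambda(s)-S(s)\to0$ as $s\to\infty$ with $\Lambda=s^2$.*

*Proof.* Let $\phi(T)=\min(T,\Lambda)$ and $\theta=\phi(T_1)+\phi(T_2)-\phi(T_1+T_2)$. The number $\theta$ vanishes if $T_1+T_2\le\Lambda$, and always lies in $[0,\min(T_1,T_2)]$. Hence

$$0\le\theta\le2T_1T_2/\Lambda .$$

(i) By (2), $\dot S_\Lambda=\int Q(\phi_3-\phi_1-\phi_2)$. The integrand equals $\sigma$ when all $T_i\le\Lambda$. If $\Gamma\le0$, both factors are nonpositive. If $\Gamma>0$, then $0<Q\le p_3f_1f_2$ and $\phi_3-\phi_1-\phi_2\ge-\theta$, so the integrand is at least $-2p_1p_2p_3/\Lambda$. Thus

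$$\dot S_\Lambda\ge D_\Lambda-C/\Lambda .$$

Since $p\log_+(f/p)\le pf+1$, we also have

$$S_\Lambda\le C-\log\Lambda\int_{T>\Lambda}p .$$

Jensen's inequality on products of cells, followed by dominated convergence, gives

$$-S_\Lambda(0)\le\ell\int_\Omega\min\{\log(1+\ell/f_{\rm in}),\,1+\log\Lambda\}=o(\log\Lambda).$$

These three inequalities prove (i).

(ii) Jensen's inequality gives $S(0)\ge-C$, and $S\le C$ as above. For $h=0$, integrating the equation for $\log f$ shows that each $T_i^2f_1f_2f_3$ is integrable over the triads, locally in time. The cross terms $T_iT_jf_1f_2f_3$ are bounded. So (2) applies with the test function $T$, and gives $\dot S=D$. For $h>0$ this is immediate.

Let $R=S_\Lambda-S\ge0$ and $\chi=(T-\Lambda)_+$. Then $\dot R=-\int Q(\chi_3-\chi_1-\chi_2)$. If $\Gamma\ge0$, superadditivity of $\chi$ makes the contribution nonpositive. If $\Gamma<0$, it can be positive only when $T_3>\max(T_1,T_2)$. In that case $|Q|\le p_3f_1f_2$ and $\chi_3-\chi_1-\chi_2\le\theta$. Hence $\dot R\le C/\Lambda$.

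The density of $R$ is convex in $f$, so $R(0)\le\ell\int\log_+\!\big(\ell/(\Lambda f_{\rm in})\big)$, which tends to zero as $\Lambda\to\infty$. This proves (ii). ∎

## Appendix C: Proof of thermalization in time average

We first settle uniqueness, and then identify the limits of states with small entropy production.

**Lemma 9.** *At most one RJ spectrum $f_\infty=k_x/\Delta F$ has $\Phi_{f_\infty}=\Phi$. If it exists, every $g\ge0$ with $\Phi_g=\Phi$ satisfies*

$$\int g\,\Delta F=\int k_x,\qquad\int k_x\log(g/f_\infty)\le0,$$

*with equality in the second relation only for $g=f_\infty$.*

*Proof.* By Tonelli's theorem,

$$\int g\,\Delta F=\int_{(\alpha,\beta)}\Phi\,dF=\int f_\infty\Delta F=\int k_x .$$

This says that $\int k_x(g/f_\infty-1)=0$, and the inequality follows from $\log x\le x-1$. If $g$ is also an RJ spectrum, exchange the roles and add. We get $\int k_x(g/f_\infty+f_\infty/g-2)=0$, so $g=f_\infty$. ∎

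**Proposition 10.** *Let $f_k=f^{h_k}(s_k)$ with $h_k\to0$ and $\mathcal M(f_k)\le K$. Suppose that, for some $\Lambda_k\in[1,\infty]$, the set $Z_k=\{T_k>\Lambda_k\}$ satisfies $|Z_k|\to0$, and $D_{\Lambda_k}(f_k)\to0$. Then an RJ spectrum $f_\infty$ with $\Phi_{f_\infty}=\Phi$ exists, and $pf_k\to k_xf_\infty$ in $L^1(\Omega)$.*

*Proof.* By Lemma 9 we may pass to subsequences. Note that $\Phi_{f_k}\to\Phi$ uniformly.

**Step 1: A monotone potential.** Fix a compact interval $J\subset(\alpha,\beta)$ with $|V\cap J|>0$. By Chebyshev's inequality, choose $c_k\in V\cap J$ with two properties:

- The integral of $\sigma$ over those triads $\{a,b,c_k\}$ counted in $D_{\Lambda_k}$ is at most $CD_{\Lambda_k}$.
- The set $Z_k'$ of points joined to $c_k$ by a mode in $Z_k$ has measure tending to zero.

We may assume $c_k\to c$. Define

$$F_k(a)=\frac{X(a)-X(c_k)}{f_k(a,c_k)},\qquad\rho(a)=|X(a)-X(c_k)|,\qquad u_k=\arctan F_k,$$

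with $F_k=0$ in the cell of $c_k$. For $a>b$ with $p,\rho(a),\rho(b)>0$, and for any position of $c_k$, the triad $\{a,b,c_k\}$ has

$$\sigma=\frac{\rho(a)\rho(b)}{|F_k(a)F_k(b)|}\,f_k(a,b)\,\big(\Delta F_k-T_k(a,b)\big)^2.\tag{C1}$$

By the choice of $c_k$, this function of $(a,b)$ tends to zero in measure.

If $\Delta F_k<0$, then $F_k(a)$ and $F_k(b)$ have the same sign. The inequality $(x+T)^2\ge4xT$ gives

$$\sigma\ge4p\,\rho(a)\rho(b)\,\frac{|\Delta F_k|}{F_k(a)F_k(b)}\ge4p\,\rho(a)\rho(b)\,|\Delta u_k|.\tag{C2}$$

Hence $\int_\Omega(\Delta u_k)_-\to0$.

Divide $V$ into $j$ consecutive parts of equal measure, and let $\bar u_i$ be the mean of $u_k$ on the $i$th part. On each interior part, $\bar u_{i-1}\le u_k\le\bar u_{i+1}$ up to an error that tends to zero in $L^1$. Telescoping shows that $u_k$ lies within $C/j+o(1)$, in $L^1$, of a bounded step function on this partition.

Thus $(u_k)$ is precompact. Along a subsequence it converges a.e. to a nondecreasing function $u$, which we extend monotonically to $(\alpha,\beta)$. Put $F=\tan u$, for the moment possibly infinite.

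**Step 2: Convergence where the potential increases.** We claim that, for each $\gamma>0$,

$$pf_k\to k_x^2/\Delta F\quad\text{in }L^1(\Omega_\gamma),\qquad\Omega_\gamma=\{\Delta u>\gamma\},\tag{C3}$$

with the convention $1/\infty=0$.

Remove from $V$ a set of measure at most $\epsilon$ that contains $Z_k'$ and a neighbourhood of $c$, and outside which $u_k\to u$ uniformly. By (B1), the modes touching this set carry momentum at most $C\sqrt{\epsilon K}$.

On the other modes of $\Omega_\gamma$ we have $\Delta F_k\ge\Delta u_k\ge\gamma/2$ for large $k$. So $g_k=p/\Delta F_k$ is bounded and converges to $k_x/\Delta F$. Also,

$$\frac{(\Delta F_k)^2}{|F_k(a)F_k(b)|}\ge\min(1,\Delta u_k)^2 .$$

Therefore (C1) gives

$$\sigma\ge\kappa_{\epsilon,\gamma}\frac{(f_k-g_k)^2}{f_k}\ge\kappa_{\epsilon,\gamma}\big(\sqrt{f_k}-\sqrt{g_k}\big)^2 .$$

It follows that $f_k-g_k\to0$ in $L^1$ on these modes outside $Z_k$. On $Z_k$ both functions are bounded, and $|Z_k|\to0$. Letting $\epsilon\to0$ proves (C3).

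**Step 3: The potential is finite and strictly increasing.** Suppose $F=+\infty$ on a set of positive measure, and let $\lambda=\inf\{F=+\infty\}$. Since $u\le0$ to the left of $c$, we have $\lambda\in(\alpha,\beta)$.

For each small $\delta$, the modes defining $W(\lambda,\delta)$ lie in some $\Omega_\gamma$ and have $\Delta F=\infty$. By (C3), $W_k(\lambda,\delta)\to0$. Letting $\delta\to0$ in (B2) gives $\Phi(\lambda)=0$, a contradiction. The value $-\infty$ is excluded in the same way.

Since $F$ is finite, (C1) now shows that $p(\Delta F_k-T_k)^2/T_k\to0$ in measure. The bound $\int p^2/T_k=\int pf_k\le C$ keeps $T_k$ away from zero outside sets of small measure. So $\Delta F$ cannot vanish on a set of positive measure, and $f_\infty=k_x/\Delta F$ is an RJ spectrum.

**Step 4: No invariant is lost.** By Lusin's theorem, $u$ is continuous and strictly increasing on a compact set $V'\subset V$ with $|V\setminus V'|<\epsilon$. The modes with $a,b\in V'$ and $a-b\ge\delta$ lie in some $\Omega_\gamma$.

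By (B1), the remaining modes carry momentum at most $C\sqrt K(\sqrt\epsilon+\sqrt{\delta+h_k})$. Fatou's lemma gives the corresponding bound for $f_\infty$. Hence $pf_k\to k_xf_\infty$ in $L^1(\Omega)$.

In particular, $W_k(\lambda,\delta)$ converges to the corresponding integral of $f_\infty$. Pass to the limit in (B2) and then let $\delta\to0$. This gives $\Phi_{f_\infty}(\lambda)=\Phi(\lambda)$ for every $\lambda$. ∎

*Proof of Theorem 3.* Take any $t_k\to\infty$ and $h_k\to0$, and put $\Lambda_k=t_k$. Let $E_k$ be the set of times in $[0,t_k]$ at which $\mathcal M\le K$ and $D_{\Lambda_k}\le t_k^{-1/2}$. By (6) and Lemma 8(i), its complement has relative measure at most $C/K+o(1)$.

Lemma 8(i) also gives $|Z_k|\to0$ uniformly on $[0,t_k]$. Proposition 10 therefore applies to every choice $s_k\in E_k$. Using $h_k>0$, for which the solutions are global, we obtain the existence of $f_\infty$. Lemma 9 gives uniqueness and maximality.

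We also obtain $\sup_{E_k}\mathcal E^{h_k}\to0$. Since $\mathcal E^h\le C$ at all times, the upper limit of the time average is at most $C/K$. Let $K\to\infty$. ∎

## Appendix D: Proof of thermalization without averaging

Take $t_k\to\infty$ and $h_k\to0$; again it suffices to argue along a subsequence. We find earlier times at which the entropy is almost maximal, and then use its monotonicity. The difficulty is to exclude a loss of entropy on small sets where the spectrum is very small. Note that $S(f_\infty)$ is finite, by Lemma 9 applied to $g=f_{\rm in}$.

**Step 1: Choice of times.** Let $I_k=\int_{\log t_k}^{t_k}ds/(s\log s)$, so that $I_k\to\infty$. By Lemma 8(ii) and an integration by parts in (6),

$$\int_{\log t_k}^{t_k}\big(\mathcal M+I_k\,D\,s\log s\big)\frac{ds}{s\log s}\le C(1+I_k).$$

So there are times $s=s_k\in[\log t_k,t_k]$ at which, with $\tau=\log s$,

$$\mathcal M\le C,\qquad N\le Cs,\qquad s\tau D\to0.\tag{D1}$$

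Apply Proposition 10 with $\Lambda_k=\infty$, and keep the notation of its proof. Then $F_k\to F$ a.e., $T_k\to\Delta F$ in measure, and the integral of (C1) over $\Omega$ is at most $CD\le C/s$. We shall use that $|\{0<\rho\le\delta\}|\le2\delta$ for every $h$.

The goal of the next two steps is to prove that

$$\zeta_k=\log\big(1+\min(|F_k|,s^2)\big)\quad\text{is uniformly integrable on }V.\tag{D2}$$

We treat the part of $V$ to the right of $c_k$; the other part is symmetric.

**Step 2: Away from the end.** Fix $d>0$ such that (7) holds on $(\beta-4d,\beta)$ and $J$ lies to the left of $\beta-5d$. For a suitable constant $A$ and large $k$, we have $F_k\le A$ on at least half of $(\beta-d,\beta)$.

Let $B=\{a<\beta-2d:F_k(a)>2A\}$. Apply (C2) to the modes joining that half to $B$. This gives $\int_B\rho\le C/s$, and hence

$$|B|\le Cs^{-1/2}.$$

Since $\zeta_k\le3\tau$, uniform integrability follows on $(c_k,\beta-2d)$.

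**Step 3: Near the end.** Put $L=\min\{\tau,(sD)^{-1/2}\}$. By (D1), $L^2/\tau\to\infty$. Define

$$\psi(x)=L\log\big(1+\min(x_+,s^2)/L\big).$$

Then $0\le\psi(x)\le\min(x_+,C\tau^2)$, and $0\le\psi'(x)\le\min(1,L/x)$ for $x>0$.

Let $\chi$ be a fixed nondecreasing Lipschitz function of $X(a)$, equal to $0$ for $X(a)\le\beta-4d$ and to $1$ for $X(a)\ge\beta-3d$. The function $\chi\,\psi(F_k)$ is constant on cells, so

$$\int_Vq\,\chi\,\psi(F_k)=\int_\Omega f_k\,\chi(b)\,\Delta\psi(F_k)+\int_\Omega f_k\,\psi(F_k(a))\,\Delta\chi.\tag{D3}$$

In the first integral on the right, $F_k>0$ and $\rho\ge\kappa$ at both ends of the mode. The bounds on $\psi'$, and the inequality $\log(x/x')\le(x-x')/\sqrt{xx'}$ for $x\ge x'>0$, give

$$\Delta\psi(F_k)\le T_k+L\,\frac{|\Delta F_k-T_k|}{\sqrt{F_k(a)F_k(b)}} .$$

By (C1) and Cauchy–Schwarz, this integral is at most $\int p+CL\sqrt{ND}\le C$.

In the second integral, $0\le\Delta\chi\le Cp$, and $\Delta\chi=0$ unless $a>\beta-4d$ and $b<\beta-2d$. Divide these modes into four classes.

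1. If $F_k(a)\le4A$, the contribution is at most $CA\int pf_k\le C$.
2. If $T_k\ge F_k(a)/4$, then $f_k\psi(F_k(a))\le4p$, so the contribution is bounded. This class contains the modes with $b$ in the cell of $c_k$.
3. If $b\in B$ or $0<\rho(b)\le s^{-1/2}$, then (B1) bounds the contribution by $C\tau^2s^{-1/4}$.
4. Otherwise $F_k(b)\le F_k(a)/2$ and $T_k<F_k(a)/4$. Hence $(\Delta F_k-T_k)^2\ge|F_k(a)F_k(b)|/8$, and (C1) gives $f_k\le Cs^{1/2}\sigma$. The contribution is at most $C\tau^2s^{-1/2}$.

Since $q\ge0$ wherever $\chi>0$, Eq. (D3) yields

$$\int_{\beta-2d}^{\beta}q\,\psi(F_k)\le C.\tag{D4}$$

Where $1\le F_k\le L^2$, we have $\psi(F_k)\ge\sqrt{F_k}\log2$. On this part of the interval, Hölder's inequality, (D4) and (7) give

$$\int F_k^{1/6}\le\Big(\int q\sqrt{F_k}\Big)^{1/3}\Big(\int q^{-1/2}\Big)^{2/3}\le C .$$

So $\zeta_k$ is uniformly integrable there.

Where $F_k>L^2$, we have $\psi(F_k)\ge L\zeta_k/4$. Split this part at distance $\delta$ from $\beta$, and use (7) and (D4) again:

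$$\int\zeta_k\le3\tau\delta+\frac{C}{L\sqrt\delta}.$$

For $\delta=(\tau L)^{-2/3}$ the right side is $C(\tau/L^2)^{1/3}$, which tends to zero. This proves (D2).

**Step 4: The entropy becomes maximal.** Consider the modes with

$$T_k>2(1+|F_k(a)|)(1+|F_k(b)|).$$

None of them touches the cell of $c_k$, and on them (C1) gives $\sigma\ge p\rho(a)\rho(b)/2$. Splitting at $\rho=s^{-1/3}$ shows that the integral of $p$ over these modes is at most $Cs^{-1/3}$.

Take $\Lambda=s^2$. On these modes $\mathcal L_\Lambda(T_k)\le2\tau+1$. On all the others, $\mathcal L_\Lambda(T_k)\le C+\zeta_k(a)+\zeta_k(b)$. By (D2), the positive part of $p\,\mathcal L_\Lambda(T_k)$ is uniformly integrable.

Fatou's lemma now gives $\liminf S_\Lambda(f_k)\ge S(f_\infty)$. By Lemma 8(ii) and the monotonicity of $S$,

$$\liminf_kS\big(f^{h_k}(t_k)\big)\ge S(f_\infty).\tag{D5}$$

Fatou's lemma applied to (D2) also shows that $\log(1+|F|)\in L^1(V)$.

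**Step 5: From entropy to the spectrum.** For $\delta>0$ let

$$G(a)=\frac{F(a)}{1+\delta|F(a)|}+\delta a .$$

This function is bounded, and

$$\max\Big\{\delta k_x,\ \frac{\Delta F}{(1+\delta|F(a)|)(1+\delta|F(b)|)}\Big\}\le\Delta G\le\Delta F+\delta k_x .$$

Let $\Psi(x)=x-1-\log x\ge0$. At time $t_k$,

$$\int p\,\Psi(\Delta G/T)=\int f^{h_k}\Delta G-\int p-\int p\log\Delta G-S\big(f^{h_k}\big).\tag{D6}$$

The first term on the right equals $\int q^{h_k}G$. It converges to $\int f_{\rm in}\Delta G$, which is at most $\int k_x+C\delta$ by Lemma 9. The third term, with its sign, converges to

$$-\int k_x\log\Delta G\le S(f_\infty)+C\int_V\log(1+\delta|F|).$$

By (D5), the upper limit in $k$ of (D6) tends to zero with $\delta$. Since $\Delta G\to\Delta F$ a.e., it follows that $T\to\Delta F$ in measure at the times $t_k$. Since the left side of (D6) is nonnegative, we also get $\limsup S\le S(f_\infty)$.

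Finally, $\int pf^{h_k}\to\int\Phi\,d\lambda=\int k_xf_\infty$. Scheffé's lemma gives $\mathcal E^{h_k}(t_k)\to0$, which completes the proof of Theorem 4. ∎
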